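\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}[1][]%
   {\par\medskip\noindent{\bf Proof #1: }}%
   {\hfill\mbox{\rule{2 true mm}{3 true mm}}\par\medskip}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}

\title{Interpolation approach to the Put-Call duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain proved the Put-Call duality for local volatility models with
exponential L\'evy jumps, together with its version differentiated in the
spot variable, by means of stochastic flows and Malliavin calculus. We give
a short proof based on It\^o's formula and Girsanov's theorem. It applies
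to any bounded volatility which is Lipschitz continuous in the log-price,
and shows that non-degeneracy is needed only for the existence of the
derivative.
\end{abstract}

\section*{Introduction}

Dupire's equation \cite{dup} describes Call prices as functions of strike
and maturity. Its probabilistic form is the Put-Call duality \eqref{dual}:
a Call has the same price as a Put in a dual model, where spot and strike
are swapped, as are the two rates, and where the volatility runs backwards
in time. For models with exponential L\'evy jumps, Jourdain
\cite[Theorem 2.1]{jourdain} proves that the two prices are differentiable
in the spot of the Call, with equal derivatives, and integrates to get the
duality. He inverts the flow of the stock price by Kunita's theory
\cite{kunita}, identifies the inverse flow with the dual model after
changing the laws of the Brownian motion and of the jumps, and rules out
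atoms by the Bouleau--Hirsch criterion \cite{bouhi}.

One may instead start from the forward equation, derived by Tanaka's formula
(Andreasen and Carr \cite{andreasencarr}, Bentata and Cont \cite{bencont})
or by adjoint equations (Pironneau \cite{pironneau}). A regularity or
uniqueness theorem is then needed to recognize a Put price in the solution;
the one in \cite{bencont} assumes global non-degeneracy. Kolokoltsov
\cite{kolo} characterizes dual generators analytically when the
coefficients are smooth. For constant volatility, a change of num\'eraire
is enough \cite{fajmor}.

The present proof rests on one observation. On a payoff which is homogeneous
of degree one in spot and strike, the generators of the two models agree,
except that one evaluates the volatility at the spot and the other at the
strike. The curvature of the Call payoff is concentrated where spot equals
strike, and there this makes no difference. To turn the observation into a
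proof, we take the two stock prices independent, run one forwards and the
other backwards, and use an explicit homogeneous smoothing of the payoff.
Differentiability then amounts to the absence of atoms in the dual model.
It holds because a single atom would produce uncountably many disjoint
events of positive probability.

These devices have a history. Interpolation between independent processes
is the classical way to prove a Markov duality, see Ethier and Kurtz
\cite[Section 4.4]{ek}. Redig and Schikhof \cite{redig} give a
time-inhomogeneous version for duality functions in the domains of the
generators, a condition which the Call payoff fails. Cancelling the second
derivative of a smoothed kink against the modulus of continuity of a
diffusion coefficient is an idea of Yamada and Watanabe \cite{yw}.
Homogeneity is exploited for pricing equations with jumps in \cite{hnv}.
The absence of atoms is a weak form of the result of Bouleau and Hirsch, and
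our argument for it is in the spirit of Bismut's Girsanov perturbations
\cite{bismut} and of the stratification method \cite{dls}. No result from
the works cited so far is used below.

The first section states the interpolation formula and the absence of
atoms. The second one deduces Jourdain's theorem from these two
propositions, which are proved in the appendix.

\medskip\noindent
{\bf Notations:} We fix $T>0$, an interest rate $r$, a dividend rate
$\delta$ and a L\'evy measure $m$ such that\footnote{In \cite{jourdain} the
integrand is printed as $(1+e^l)\wedge l^2$. Condition \eqref{hypm} only says
that the L\'evy measure $m$ satisfies $\int_1^\infty e^lm(dl)<+\infty$,
which is needed there too for the compensated integral in \eqref{edsx} to be
defined.}
\begin{equation}
\int_\R(1+e^l)(1\wedge l^2)\,m(dl)<+\infty.\label{hypm}
\end{equation}
The local volatility $\sigma:[0,T]\times(0,+\infty)\to\R$ is a Borel
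function such that, for some constant $K$ and all $t,u,v$,
\begin{equation}
|\sigma(t,u)|\leq K\quad\mbox{and}\quad
|\sigma(t,u)-\sigma(t,v)|\leq K|\log(u/v)|.\label{hypsig}
\end{equation}
This covers the class considered in \cite{jourdain}, where
$u^k\partial_u^k\sigma$ is bounded for $0\leq k\leq 3$. Let $W,\tilde W$ be
Brownian motions and $\mu,\tilde\mu$ Poisson random measures on
$(0,T]\times\R$ with respective intensities $m(dl)dt$ and $e^lm(dl)dt$, all
four being independent. The stock price $X=X^x$ and the dual stock price
$Y=Y^y$ start from $x>0$ and $y>0$ and solve
\begin{align}
dX_t&=\sigma(t,X_t)X_tdW_t+(r-\delta)X_tdt
+X_{t^-}\int_\R(e^l-1)(\mu(dt,dl)-m(dl)dt),\label{edsx}\\
dY_t&=\sigma(T-t,Y_t)Y_td\tilde W_t+(\delta-r)Y_tdt
+Y_{t^-}\int_\R(e^{-l}-1)(\tilde\mu(dt,dl)-e^lm(dl)dt).\label{edsy}
\end{align}
As $u\mapsto u\sigma(t,u)$ is $2K$-Lipschitz, each equation has a
c\`adl\`ag solution, unique pathwise and in law. The theorem involves only
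the separate laws of $X$ and $Y$, so their independence is no restriction.
By It\^o's formula,
\begin{equation}
\begin{split}
X_t&=xe^{(r-\delta)t+L_t}\,
e^{\int_0^t\sigma(s,X_s)dW_s-\frac12\int_0^t\sigma^2(s,X_s)ds},\\
Y_t&=ye^{(\delta-r)t+\tilde L_t}\,
e^{\int_0^t\sigma(T-s,Y_s)d\tilde W_s-\frac12\int_0^t\sigma^2(T-s,Y_s)ds},
\end{split}\label{expo}
\end{equation}
where
$$L_t=\int_{(0,t]\times\R}l\,(\mu(ds,dl)-1_{\{|l|\leq1\}}m(dl)ds)
-t\int_\R(e^l-1-l1_{\{|l|\leq 1\}})m(dl)$$
and $\tilde L$ is built in the same way from the images of $\tilde\mu$ and
$e^lm(dl)$ under $l\mapsto-l$. The L\'evy--Khintchine formula gives
$\E(e^{L_t})=\E(e^{\tilde L_t})=1$. Given the jumps, the last factors in
\eqref{expo} have mean one because $\sigma$ is bounded. Hence
\begin{equation}
\E(X_t)=xe^{(r-\delta)t}\quad\mbox{and}\quad\E(Y_t)=ye^{(\delta-r)t}.
\label{moment}
\end{equation}

\section{Interpolation and absence of atoms}

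For a function $H(u,v)$ on $(0,+\infty)^2$, the discounted generator of $X$
at time $t$, acting on $u$, and the discounted generator of $Y$ at time
$T-t$, acting on $v$, are
\begin{align*}
A_tH&=\tfrac12\sigma^2(t,u)u^2\partial_{uu}H+(r-\delta)u\partial_uH-rH
+\int_\R\big[H(ue^l,v)-H-(e^l-1)u\partial_uH\big]m(dl),\\
B_tH&=\tfrac12\sigma^2(t,v)v^2\partial_{vv}H+(\delta-r)v\partial_vH-\delta H
+\int_\R\big[H(u,ve^{-l})-H-(e^{-l}-1)v\partial_vH\big]e^lm(dl).
\end{align*}
Suppose that $H$ is $C^2$ and homogeneous of degree one:
$H(\lambda u,\lambda v)=\lambda H(u,v)$ for $\lambda>0$. Then
$H(ue^l,v)=e^lH(u,ve^{-l})$ and $u\partial_uH+v\partial_vH=H$, so that
\begin{align*}
(r-\delta)u\partial_uH-rH&=(\delta-r)v\partial_vH-\delta H,\\
H(ue^l,v)-H-(e^l-1)u\partial_uH
&=e^l\big[H(u,ve^{-l})-H-(e^{-l}-1)v\partial_vH\big].
\end{align*}
Differentiating $u\partial_uH+v\partial_vH=H$ also gives
$u^2\partial_{uu}H=-uv\partial_{uv}H=v^2\partial_{vv}H$. Therefore, as soon
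as the integrals converge,
\begin{equation}
A_tH-B_tH=\tfrac12\big(\sigma^2(t,u)-\sigma^2(t,v)\big)u^2\partial_{uu}H.
\label{defect}
\end{equation}
Formally, the next formula is obtained by differentiating
$e^{-rt-\delta(T-t)}\E(H(X_t,Y_{T-t}))$ in $t$.

\begin{aprop}\label{interp}
Let $H$ be $C^2$, homogeneous of degree one and such that
$|H|+|u\partial_uH|+|u^2\partial_{uu}H|\leq c\,(u\wedge v)$ for some
constant $c$. Then
\begin{equation}
e^{-rT}\E\big(H(X_T,y)\big)-e^{-\delta T}\E\big(H(x,Y_T)\big)
=\int_0^Te^{-rt-\delta(T-t)}\E\big((A_tH-B_tH)(X_t,Y_{T-t})\big)dt.
\label{interpol}
\end{equation}
\end{aprop}

This is all that the duality requires. To differentiate it, we will also use
the following fact.

\begin{aprop}\label{atoms}
If $\sigma$ has no zero in some neighbourhood of $(T,y)$ in
$[0,T]\times(0,+\infty)$, then $\P(Y^y_T=x)=0$ for all $x>0$.
\end{aprop}

\section{Standard options}

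We write $C(T,x,y)=\E(e^{-rT}(X^x_T-y)^+)$ for the Call price. The
following statement contains Theorem~2.1 and Corollary~2.2 of
\cite{jourdain}.

\begin{thm}\label{main}
For all $x,y>0$,
\begin{equation}
C(T,x,y)=\E\left(e^{-\delta T}(x-Y^y_T)^+\right).\label{dual}
\end{equation}
If moreover $\sigma$ has no zero in some neighbourhood of $(T,y)$ in
$[0,T]\times(0,+\infty)$, then both sides are continuously differentiable in
$x$ and
\begin{equation}
\forall x>0,\quad\partial_xC(T,x,y)
=\partial_x\E\left(e^{-\delta T}(x-Y^y_T)^+\right)
=e^{-\delta T}\P(Y^y_T\leq x).\label{dualder}
\end{equation}
\end{thm}

\begin{arem}
Some non-degeneracy is necessary for \eqref{dualder}: when $\sigma=0$ and
$m=0$, the price $C(T,x,y)=(xe^{-\delta T}-ye^{-rT})^+$ has a kink.
\end{arem}

\begin{adem}[of Theorem \ref{main}]
For $n\geq1$, let
$$H_n(u,v)=(u^{-n}+v^{-n})^{-1/n},\quad\mbox{so that}\quad
2^{-1/n}(u\wedge v)\leq H_n(u,v)\leq u\wedge v.$$
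With $q=v^n/(u^n+v^n)\in(0,1)$, one has
$$u\partial_uH_n=qH_n\quad\mbox{and}\quad
u^2\partial_{uu}H_n=-(n+1)q(1-q)H_n,$$
so Proposition \ref{interp} applies to $H_n$. Let $\rho=|\log(u/v)|$. Since
$q(1-q)\leq e^{-n\rho}$, \eqref{hypsig} and \eqref{defect} give
$$|A_tH_n-B_tH_n|(u,v)\leq K^2u\,(n+1)\rho e^{-n\rho}.$$
The factor $(n+1)\rho e^{-n\rho}$ is at most $1$, and it tends to $0$ as
$n\to+\infty$ for every $\rho\geq0$, including $\rho=0$. By \eqref{moment}
and dominated convergence, \eqref{interpol} becomes in the limit
$$e^{-rT}\E(X_T\wedge y)=e^{-\delta T}\E(x\wedge Y_T).$$
Subtracting this equality from $e^{-rT}\E(X_T)=e^{-\delta T}x$ yields
\eqref{dual}.

The right-hand side of \eqref{dual} equals
$e^{-\delta T}\int_0^x\P(Y^y_T\leq z)dz$. Under the additional assumption,
the integrand is continuous by Proposition \ref{atoms}, and \eqref{dualder}
follows.
\end{adem}

\section*{Appendix}

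\begin{adem}[of Proposition \ref{interp}]
The integrand of the jump term in $A_tH$ is bounded by a constant times
$(1+e^l)(1\wedge l^2)(u\wedge v)$: use Taylor's formula when $|l|\leq1$, and
bound the three terms separately when $|l|>1$. By \eqref{hypm},
\eqref{hypsig} and \eqref{defect}, $A_tH$ and $B_tH$ are therefore
continuous in $(u,v)$ and bounded by $c'(u\wedge v)$, with $c'$ independent
of $t$. For fixed $v$ and $u$, It\^o's formula shows that
$$e^{-rt}H(X_t,v)-\int_0^te^{-r\tau}A_\tau H(X_\tau,v)d\tau
\quad\mbox{and}\quad
e^{-\delta t}H(u,Y_t)-\int_0^te^{-\delta\tau}B_{T-\tau}H(u,Y_\tau)d\tau$$
are local martingales. They are bounded, by constant multiples of $v$ and $u$
respectively, so they are martingales. Write
$\langle f\rangle_{s,t}=e^{-rs-\delta(T-t)}\E(f(X_s,Y_{T-t}))$. As $X$ and
$Y$ are independent and integrable, Fubini's theorem gives, for
$0\leq s\leq t\leq T$,
$$\langle H\rangle_{t,s}-\langle H\rangle_{s,s}
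=\int_s^t\langle A_\tau H\rangle_{\tau,s}\,d\tau\quad\mbox{and}\quad
\langle H\rangle_{t,s}-\langle H\rangle_{t,t}
=\int_s^t\langle B_\tau H\rangle_{t,\tau}\,d\tau.$$
We subtract these equalities and sum over the intervals $[s,t]$ of a
subdivision of $[0,T]$. Denoting by $[\underline\tau,\overline\tau]$ the
interval which contains $\tau$, we get
$$\langle H\rangle_{T,T}-\langle H\rangle_{0,0}
=\int_0^T\big(\langle A_\tau H\rangle_{\tau,\underline\tau}
-\langle B_\tau H\rangle_{\overline\tau,\tau}\big)d\tau.$$
When the mesh tends to $0$, $Y_{T-\underline\tau}\to Y_{T-\tau}$ and
$X_{\overline\tau}\to X_\tau$ by right-continuity. Since
$|A_\tau H(X_\tau,Y_{T-\underline\tau})|\leq c'X_\tau$ and
$|B_\tau H(X_{\overline\tau},Y_{T-\tau})|\leq c'Y_{T-\tau}$, dominated
convergence gives \eqref{interpol}.
\end{adem}

\begin{adem}[of Proposition \ref{atoms}]
We work conditionally on $\tilde\mu$. Then $\tilde W$ is still a Brownian
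motion, $S_t=ye^{(\delta-r)t+\tilde L_t}$ is a fixed path, and
$a(t,\xi)=\sigma(T-t,S_te^\xi)$ is bounded and Lipschitz continuous in
$\xi$, uniformly in $t$. For $\theta\in\R$, let $\xi^\theta$ solve
$$d\xi^\theta_t=a(t,\xi^\theta_t)d\tilde W_t
+(\theta-\tfrac12)a^2(t,\xi^\theta_t)dt,\quad\xi^\theta_0=0,$$
and let
$$E_\theta=\Big\{\xi^\theta_T=\log(x/S_T),\;
\int_0^Ta^2(t,\xi^\theta_t)dt>0\Big\}.$$
By \eqref{expo}, $Y_t=S_te^{\xi^0_t}$. As $Y$ is right-continuous and starts
from $y$, $a(t,\xi^0_t)=\sigma(T-t,Y_t)$ is non-zero for small $t$. Hence
$E_0=\{Y_T=x\}$ a.s.

Let $\theta<\theta'$. Since $a$ and $a^2$ are Lipschitz continuous,
$D=\xi^{\theta'}-\xi^\theta$ solves
$$dD_t=D_t(\alpha_td\tilde W_t+\beta_tdt)
+(\theta'-\theta)a^2(t,\xi^\theta_t)dt,\quad D_0=0,$$
where $\alpha_t$ and $\beta_t$ are bounded: they are the difference
quotients of $a(t,\cdot)$ and $(\theta'-\frac12)a^2(t,\cdot)$ between
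$\xi^\theta_t$ and $\xi^{\theta'}_t$, set to $0$ when $D_t=0$. With
$\Gamma_t=e^{\int_0^t\alpha_sd\tilde W_s+\int_0^t(\beta_s-\alpha_s^2/2)ds}$,
It\^o's formula for $D/\Gamma$ gives
$$D_T=(\theta'-\theta)\,\Gamma_T\int_0^T\Gamma_t^{-1}a^2(t,\xi^\theta_t)dt.$$
Thus $\xi^{\theta'}_T>\xi^\theta_T$ a.s.\ on $E_\theta$, and
$\P(E_\theta\cap E_{\theta'})=0$. Among pairwise a.s.\ disjoint events, at
most countably many have positive probability, so there is a $\theta$ such
that $\P(E_\theta)=0$.

For this $\theta$, since $a$ is bounded, Girsanov's theorem provides a
probability measure $\Q$ equivalent to $\P$ under which
$\tilde W_t+\theta\int_0^ta(s,\xi^\theta_s)ds$ is a Brownian motion. The
process $\xi^\theta$ solves the equation of $\xi^0$ driven by this Brownian
motion. By uniqueness in law, $\P(E_0)=\Q(E_\theta)=0$. Integrating with
respect to the law of $\tilde\mu$ concludes the proof.
\end{adem}

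\end{document}
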